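\documentclass[reqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{From diffusion and reaction to long-time tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study molecules that perform random walks on a lattice of dimension $d\le3$ and undergo unimolecular and bimolecular reactions, such as $A+B\rightleftharpoons C$. According to the law of mass action, the linear response to a homogeneous disturbance of chemical equilibrium relaxes exponentially. We prove that it has a tail of order $t^{-d/2}$, and we compute the amplitude, which is nonzero whenever some reaction changes the number of molecules. Such a tail was predicted by Zeldovich and Ovchinnikov in 1977.

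The result holds for every mass-conserving, complex-balanced network, at every density and for all positive diffusion constants. No scaling limit is taken. It follows from a mode-coupling formula for local observables, which also bounds the error of the linearized reaction-diffusion system at all wave numbers.

The proof rests on a weighted energy estimate in Fock space, which closes the hierarchy of correlation functions without a small coupling constant.
\end{abstract}

\section{Introduction}

\subsection{Chemical relaxation as a diffusion process}

In a short note of 1977, Zeldovich and Ovchinnikov~\cite{ZO} argued that the law of mass action gives the wrong answer to a basic question of kinetics: how fast does a homogeneous solution return to chemical equilibrium? For $A+B\rightleftharpoons C$ the law predicts an exponential return. But the reaction conserves the local numbers of $A$ units and of $B$ units, and the fluctuations of these numbers can adjust only by diffusion. The return should therefore be as slow as $t^{-d/2}$. Later work refined this prediction and calculated amplitudes~\cite{RC,GA,GOS}. These calculations use formal expansions or closures of an infinite hierarchy, and we know of no mathematical proof.

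The same issue arises when one tries to derive reaction-diffusion systems from the motion of molecules. Following Kramers~\cite{Kramers}, Peletier, Savar\'e and Veneroni~\cite{PSV} obtained the system for $A\rightleftharpoons B$ as the limit of a Brownian motion in a double-well landscape; see~\cite{AMPSV,ET,FM} for later developments. There it is enough to follow one molecule, since different molecules are independent. At the end of their discussion they single out what is different about $A+B\rightleftharpoons C$: the two fragments of a dissociation start from the same place, and so they are correlated. Derivations of nonlinear reaction-diffusion systems remove these correlations by a limit of high density, fast stirring or mean-field interaction, on bounded time intervals~\cite{AT,DFL,LLN,ILS}.

Here we keep the correlations and compute their effect. Our first aim is to prove the long-time tail, with its exact amplitude, for the linear response of the many-particle system. Our second aim is to determine how well the reaction-diffusion system describes this response when no limit is taken.

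\subsection{The setup: a network of reactions}

We consider $m$ species and finitely many reactions $\alpha_r\to\beta_r$ with rate constants $\kappa_r>0$. The vectors $\alpha_r,\beta_r\in\mathbb N_0^m$ count the molecules consumed and produced. The reactions are elementary, in the sense that
\[
|\alpha_r|\le2,\qquad|\beta_r|\le2,\qquad\text{where }|\alpha|:=\textstyle\sum_i\alpha_i .
\]
A \emph{conservation law} is a vector $q\in\R^m$ with $q\cdot\alpha_r=q\cdot\beta_r$ for all $r$. We make two assumptions.
\begin{itemize}
\item[(H1)] Mass is conserved: some conservation law has only positive entries.
\item[(H2)] There is a complex-balanced equilibrium $c\in(0,\infty)^m$ in the sense of~\cite{HJ}: the fluxes $w_r:=\kappa_rc^{\alpha_r}$ satisfy
\[
\sum_{r:\,\alpha_r=\alpha}w_r=\sum_{r:\,\beta_r=\alpha}w_r\qquad\text{for every }\alpha .
\]
\end{itemize}
Assumption (H2) holds under detailed balance, and also for many driven networks. We fix such a $c$, and diffusion constants $D_i>0$, which we collect in the diagonal matrix $D$.

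\begin{remark}
The customary macroscopic model for the vector $U$ of concentrations is
\begin{equation}\label{eq:RD}
\partial_tU=D\Delta U+\sum_r\kappa_rU^{\alpha_r}(\beta_r-\alpha_r).
\end{equation}
We shall compare the particle system with the linearization of~\eqref{eq:RD} at $c$.
\end{remark}

\subsection{Diffusion and reaction of the molecules}

We take the limit of high activation energy for granted, so that a reaction is an instantaneous event. Space is divided into cells of volume $\Omega\ge1$, labelled by the points of the torus
\[
\T:=(\Z/L\Z)^d,\qquad d\in\{1,2,3\},\quad L\ge3 .
\]
The state $\eta=(\eta_{x,i})$ lists the number of molecules of species $i$ in cell $x$. It evolves as follows.
\begin{itemize}
\item Each molecule of species $i$ jumps to each neighbouring cell at rate $D_i$.
\item In each cell $x$, reaction $r$ replaces $\eta_x$ by $\eta_x-\alpha_r+\beta_r$ at rate $\kappa_r\Omega^{1-|\alpha_r|}(\eta_x)_{\alpha_r}$.
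\end{itemize}
Here $(\eta_x)_\alpha:=\prod_i\eta_{x,i}(\eta_{x,i}-1)\cdots(\eta_{x,i}-\alpha_i+1)$. This is the process described by the reaction-diffusion master equation. By (H1) it is a finite Markov chain for each value of the total mass. By (H2), the measure $\pi$ under which the $\eta_{x,i}$ are independent Poisson variables with means $\Omega c_i$ is invariant (see~\cite{ACK}, or Lemma~\ref{le:generator} below). We write $\Ex$ for the expectation of the process started from $\pi$.

From now on $\Delta$ is the lattice Laplacian. For $p\in\frac{2\pi}L\T$ we set
\[
\omega(p):=\sum_{j=1}^d|e^{\ii p_j}-1|^2,\qquad\int\dd p:=L^{-d}\sum_p,\qquad\cG_t(x):=\int e^{\ii p\cdot x-t\omega(p)}\,\dd p ,
\]
so that $\omega$ is the symbol of $-\Delta$ and $\cG$ is the heat kernel.

\subsection{Switching to the fluctuation variable}

We introduce the normalized fluctuations and their correlation matrix at wave number $k\in\frac{2\pi}L\T$,
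\[
Y_{x,i}:=\frac{\eta_{x,i}-\Omega c_i}{\sqrt{\Omega c_i}},\qquad S(k,t):=\sum_{x\in\T}e^{-\ii k\cdot x}\,\Ex\bigl[Y_x(t)\,Y_0(0)^{\mathsf T}\bigr].
\]
This matrix is also the linear response of the system. To see this, start from independent Poisson variables with concentrations $c+\sqrt c\,y$; products, quotients and roots of vectors are taken componentwise. Write the mean concentration at time $t$ as $c+\sqrt c\,y(t)$. Differentiating the initial law shows that the derivative of $y\mapsto y(t)$ at $y=0$ is $S(0,t)$.

The same substitution in~\eqref{eq:RD} gives the linearized system $\partial_ty=D\Delta y-\Lambda y$. The macroscopic prediction for $S(k,t)$ is therefore $e^{-th(k)}$, where
\[
h(k):=\omega(k)D+\Lambda,\qquad\Lambda:=\sum_rw_r\,\frac{\alpha_r-\beta_r}{\sqrt c}\Bigl(\frac{\alpha_r}{\sqrt c}\Bigr)^{\mathsf T}.
\]

We call the elements of
\[
\cV:=\{\sqrt c\,q:\ q\text{ is a conservation law}\}\subset\R^m
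\]
\emph{slow}, and those of $\cV^\perp$ \emph{fast}. Let $P$ and $P^\perp$ be the corresponding orthogonal projections. We shall see in Section~\ref{sec:fock} that $e^{-tΛ}$ converges to $P$ exponentially. Choose an orthonormal basis $(y_j)$ of $\cV$ with
\[
PDy_j=\bar D_j\,y_j ;
\]
the numbers $\bar D_j>0$ are the diffusion constants of the conserved quantities. Finally we set
\[
y*y':=\frac{y\,y'}{\sqrt c},\qquad\theta_{jl}:=P^\perp(y_j*y_l).
\]
Up to the scaling by $\sqrt c$, the vectors $\theta_{jl}$ form the second fundamental form at $c$ of the manifold of equilibria $\{ce^q: q\text{ a conservation law}\}$.

\subsection{Main result I: the long-time tail}

Throughout the paper, constants $C$ may depend on $d$, on the network and its rate constants, on $c$ and on $D$. They never depend on $L$, $\Omega$, $k$ or $t$.

\begin{theorem}\label{th:1}
Assume \textup{(H1)} and \textup{(H2)}. For all $\Omega\ge1$ and $1\le t\le L^2$,
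\begin{equation}\label{eq:main1}
\Bigl|S(0,t)-e^{-t\Lambda}-\frac1{2\Omega}\sum_{j,l}\cG_{(\bar D_j+\bar D_l)t}(0)\,\theta_{jl}\theta_{jl}^{\mathsf T}\Bigr|\le\frac C\Omega\,t^{-d/2-1/64}.
\end{equation}
\end{theorem}

The term $e^{-t\Lambda}$ is the law of mass action, and the sum is the tail. Whether the tail is present depends only on the stoichiometry.

\begin{corollary}\label{cor:tail}
Fix $\Omega$, and let $t\to\infty$ with $t/L^2\to0$. Then
\[
t^{d/2}\bigl(S(0,t)-P\bigr)\longrightarrow\frac1{2\Omega}\sum_{j,l}\frac{\theta_{jl}\theta_{jl}^{\mathsf T}}{\bigl(4\pi(\bar D_j+\bar D_l)\bigr)^{d/2}} .
\]
The limit vanishes if and only if the componentwise product of any two conservation laws is a conservation law. In particular it is nonzero if $|\alpha_r|\ne|\beta_r|$ for some $r$.
\end{corollary}

\begin{proof}
We have $\cG_s(0)\sim(4\pi s)^{-d/2}$ for $1\ll s\ll L^2$, which gives the limit. It is a sum of nonnegative matrices, so it vanishes exactly when $\cV*\cV\subset\cV$. Since $(\sqrt c\,q)*(\sqrt c\,q')=\sqrt c\,qq'$, this is the stated condition. If the condition holds, then every polynomial without constant term in the positive vector of (H1) is a conservation law. One such polynomial gives $(1,\dots,1)$, and so $|\alpha_r|=|\beta_r|$ for all $r$.
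\end{proof}

\begin{remark}[The reaction $A+B\rightleftharpoons C$]
Let the rate constants be $\kappa_\pm$, and put $K:=\kappa_+/\kappa_-$ and $Z:=1+K(c_A+c_B)$. The fast space is a line, and $S(0,t)=P+\chi(t)P^\perp$ with a scalar relaxation function $\chi$. If all three diffusion constants equal $D_0$, then
\[
\chi(t)=e^{-\kappa_-Zt}+\frac{K(Z+2Kc_C)}{\Omega Z^3}\,\cG_{2D_0t}(0)+O\bigl(\Omega^{-1}t^{-d/2-1/64}\bigr).
\]
Indeed, the slow vectors are $y=\sqrt c\,(q_A,q_B,q_A+q_B)$, and the coordinate of $y*y$ along a fast unit vector is $\pm2q_Aq_B(c_C/Z)^{1/2}$. The squared Hilbert--Schmidt norm of this quadratic form on $\cV$ is $\sum_{j,l}|\theta_{jl}|^2=2K(Z+2Kc_C)/Z^3$.
\end{remark}

\subsection{Main result II: local observables and all wave numbers}

Theorem~\ref{th:1} is a consequence of a statement about nonlinear observables. For $\xx=(x_1,\dots,x_n)$, let $\wick{Y_{x_1}\otimes\dots\otimes Y_{x_n}}$ be the tensor product minus its $L^2(\pi)$-projection onto the polynomials of degree less than $n$. A \emph{local observable} is a finite sum
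\begin{equation}\label{eq:local}
f=\sum_{n\ge2}\ \sum_{\xx\in(\Z^d)^n}f_n(\xx)\cdot\wick{Y_{x_1}\otimes\dots\otimes Y_{x_n}} .
\end{equation}
The positions are read modulo $L$. The coefficients $f_n(\xx)\in(\R^m)^{\otimes n}$ do not depend on $L$ or $\Omega$, and are symmetric under simultaneous permutations of positions and factors. For given $\Omega$, every polynomial in finitely many $\eta_{x,i}$ is of this form up to an affine function. We write $\tau_xf$ for the translate of $f$ by $x$, and
\[
\bar f_{jl}:=\sum_{\xx}f_2(\xx)\cdot y_j\otimes y_l .
\]
Two slow modes that diffuse independently are described by
\[
\Phi_{jl}(k,t):=\sum_xe^{-\ii k\cdot x}\,\cG_{\bar D_jt}(x)\,\cG_{\bar D_lt}(x)=\int e^{-t\bar D_j\omega(p)-t\bar D_l\omega(k-p)}\,\dd p .
\]
Note that $0\le\Phi_{jl}\le C(1+t)^{-d/2}$ for $t\le L^2$.

\begin{theorem}\label{th:2}
Assume \textup{(H1)} and \textup{(H2)}, and let $f$ and $g$ be local observables. For all $\Omega\ge1$, all $k$ and $1\le t\le L^2$,
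\begin{equation}\label{eq:main2}
\Bigl|\sum_xe^{-\ii k\cdot x}\,\Ex\bigl[\tau_xf(\eta(t))\,g(\eta(0))\bigr]-2\sum_{j,l}\bar f_{jl}\,\bar g_{jl}\,\Phi_{jl}(k,t)\Bigr|\le C_{f,g}\,t^{-d/2-1/64}.
\end{equation}
\end{theorem}

This is the formula of mode-coupling theory~\cite{PR}: at long times a local observable acts as a quadratic function of the conserved densities, and these act as freely diffusing Gaussian fields. It gives the following bound on the error of the reaction-diffusion system.

\begin{corollary}\label{cor:RD}
For all $\Omega\ge1$, all $k$ and $1\le t\le L^2$,
\[
\bigl|S(k,t)-e^{-th(k)}\bigr|\le\frac C\Omega\times
\begin{cases}
t^{-1/2}&\text{if }d=1,\\
t^{-1}\log(1+t)&\text{if }d=2,\\
t^{-1}&\text{if }d=3.
\end{cases}
\]
\end{corollary}

\subsection{Structure of the proof}

As in the physics literature~\cite{Doi,RC}, we expand the state in Fock space. The component $u_n$ of degree $n$ is an $n$-point correlation function. Bimolecular reactions couple $u_n$ to the values of $u_{n+1}$ on the diagonals, and this coupling is not small.

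One part of the hierarchy is simple. A product of two conserved densities is not changed by any reaction, and this yields an almost closed heat equation for the slow part of $u_2$. The main task is to show that nothing else contributes to a local observable.

Put $\e=t^{-1/2}$. Relative to the norm of the state, the contribution that we are looking for has size $\e^{d/2}$. The natural tool for discarding the rest is the energy estimate, as in the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara~\cite{GJ}. At best it gives an error of size $\e$. This is enough for $d=1$, but not for $d=2$ or $3$.

In these dimensions we subtract from the state a local equilibrium, built from its slow long waves and corrected for the curvature of the manifold of equilibria. We then estimate the energy of the \emph{difference}, which has only short waves or fast components and so relaxes quickly. The estimate fails in high degrees, and we suppress these by a weight $e^{-n/\ell}$. For $d\ge2$ the error caused by the weight is controlled by the diffusive energy. The outcome is an error close to $\e^2$, which is smaller than $\e^{d/2}$ when $d\le3$. The use of weights in the degree is borrowed from work on asymmetric systems, such as~\cite{LY,GP}.

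\subsection{Discussion}

Corollary~\ref{cor:RD} shows that the absolute error of the linearized reaction-diffusion system is small as soon as either the density or the time is large. Corollary~\ref{cor:tail} shows that this small error is nevertheless the leading term of chemical relaxation.

\medskip
\emph{The role of the barrier.} The rate constants enter the tail only through the equilibrium $c$. In Kramers' picture, therefore, the height and the shape of the barrier govern the early decay, whereas the late decay depends only on the wells and on the diffusion constants.

\medskip
\emph{The time of validity of mass action.} Suppose that the tail is present, and let $\lambda$ be the smallest real part of a nonzero eigenvalue of $\Lambda$. Since~\eqref{eq:main1} is uniform in $\Omega$, it shows that on a large torus and at high density the tail overtakes $e^{-t\Lambda}-P$ at time $t\sim\lambda^{-1}\log\Omega$.

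\medskip
\emph{Effective rate laws.} One might try to account for the correlations by changing the rate constants, or the rate law, or by adding intermediate species to~\eqref{eq:RD}. The homogeneous linear response of any such system is given by a matrix exponential, and no matrix exponential approaches its limit like $t^{-d/2}$.

\medskip
\emph{Unimolecular versus bimolecular reactions.} If all reactions are unimolecular, as in~\cite{PSV}, then $S(k,t)=e^{-th(k)}$ exactly. Every association has a tail. So does the exchange $A+B\rightleftharpoons A'+B'$, because the product of the conservation laws $(1,0,1,0)$ and $(1,0,0,1)$ is not conserved.

\medskip
\emph{Other rigorous results on slow relaxation.} Bramson and Lebowitz~\cite{BL} found the decay exponents for the irreversible reaction $A+B\to\emptyset$, in which the density tends to zero. Janvresse, Landim, Quastel and Yau~\cite{JLQY} obtained the sharp decay of the variance of a local function for the zero-range process. Their leading term is carried by a single diffusive mode, and it vanishes for observables orthogonal to the conserved densities, such as~\eqref{eq:local}. Terms with several modes are accessible when a duality closes the hierarchy~\cite{ACR}. With bimolecular reactions the hierarchy does not close.

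\medskip
\emph{What is not proved.} The physics literature also predicts the tail for initial data at a finite distance from equilibrium, whereas we treat the linear response. We do not treat $d\ge4$, reactions between three or more molecules, or Brownian molecules with a positive reaction radius. The exponent $1/64$ has not been optimized.

\subsection{Plan of the paper}

Section~\ref{sec:fock} writes the generator in Fock space. Section~\ref{sec:local} contains the central estimate, Theorem~\ref{th:local}, which says that a slowly evolving state is close to local equilibrium. In Section~\ref{sec:proof} we combine it with the equation for pairs of conserved densities, and prove Theorem~\ref{th:2}, Corollary~\ref{cor:RD} and Theorem~\ref{th:1}.

\section{Formulation of the evolution equation in Fock space}\label{sec:fock}

\subsection*{Correlation functions}

We work in the complex space $L^2(\pi)$, with a scalar product that is antilinear in the first argument, and we put $\nu:=\Omega^{-1/2}\le1$. Let $\delta_{x,i}$ be the configuration consisting of one molecule of species $i$ in cell $x$, and let $\alpha\delta_x:=\sum_i\alpha_i\delta_{x,i}$. The operators
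\[
a_{x,i}u(\eta):=\sqrt{\Omega c_i}\,\bigl(u(\eta+\delta_{x,i})-u(\eta)\bigr),\qquad
a^*_{x,i}u(\eta):=\frac{\eta_{x,i}}{\sqrt{\Omega c_i}}\,u(\eta-\delta_{x,i})-\sqrt{\Omega c_i}\,u(\eta)
\]
are formally adjoint and satisfy the canonical commutation relations. Moreover $a_{x,i}1=0$, and multiplication by $Y_{x,i}$ is the operator
\begin{equation}\label{eq:mult}
Y_{x,i}=a_{x,i}+a^*_{x,i}+\nu c_i^{-1/2}a^*_{x,i}a_{x,i}.
\end{equation}
We regard $a_x$ and $a_x^*$ as vectors with $m$ components. Then
\[
\wick{Y_{x_1}\otimes\dots\otimes Y_{x_n}}=a^*_{x_1}\otimes\dots\otimes a^*_{x_n}1 .
\]
The components of these tensors are products of Charlier polynomials. Let $\cH_n$ be their span for a given \emph{degree} $n$. The decomposition $L^2(\pi)=\bigoplus_n\cH_n$ identifies $L^2(\pi)$ with the symmetric Fock space over $\ell^2(\T;\C^m)$. The component $u^{(n)}\in\cH_n$ of $u$ is described by its kernel $u_n$:
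\begin{equation}\label{eq:kernel}
u_n(\xx):=L^{d/2}\bigl\langle\wick{Y_{x_1}\otimes\dots\otimes Y_{x_n}},u\bigr\rangle,\qquad
\|u^{(n)}\|^2=\frac1{n!\,L^d}\sum_{\xx\in\T^n}|u_n(\xx)|^2 .
\end{equation}
Each of the $n$ \emph{factors} of a kernel has a position (or a momentum) and a vector in $\C^m$. The kernel of $a_xu^{(n)}$ is $u_n(x,\cdot)$, so that $\sum_x\|a_xu^{(n)}\|^2=n\|u^{(n)}\|^2$. For an operator $A$ on $\ell^2(\T;\C^m)$, we write $\dd\Gamma(A)$ for the sum of its actions on the individual factors.

We say that $u$ \emph{has wave number $k$} if $u_n(x_1+z,\dots,x_n+z)=e^{\ii k\cdot z}u_n(\xx)$ for all $n$, $\xx$ and $z$. In that case $L^{-d}\sum_{\xx}$ in~\eqref{eq:kernel} equals the sum with any one position held fixed.

\subsection*{The generator}

Let $\mathcal L$ be the generator of the process, and let $H:=-\mathcal L^*$, with the adjoint taken in $L^2(\pi)$. Thus
\[
\Ex\bigl[\,\overline{u(\eta(t))}\,v(\eta(0))\bigr]=\langle u,e^{-tH}v\rangle .
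\]
By (H1), $H$ is an orthogonal direct sum of finite matrices. The finitely supported functions form a core, and the polynomials belong to the domain. Both $H$ and $H^*$ commute with translations, and so preserve wave numbers.

Define vectors $e_r$ and symmetric bilinear forms $B_r$ by the identity
\begin{equation}\label{eq:eB}
\sqrt{w_r/2}\,\Bigl[\bigl(1+\varphi/\sqrt c\bigr)^{\alpha_r}-\bigl(1+\varphi/\sqrt c\bigr)^{\beta_r}\Bigr]=e_r\cdot\varphi+B_r(\varphi,\varphi),\qquad\varphi\in\R^m ,
\end{equation}
and let $E$ be the matrix with rows $e_r=\sqrt{w_r/2}\,(\alpha_r-\beta_r)/\sqrt c$. Then $\ker E=\cV$. We set
\[
H_D:=\dd\Gamma(-D\Delta),\qquad R_1u:=(e_r\cdot a_xu)_{x,r},\qquad R_2u:=\bigl(\nu B_r(a_x,a_x)u\bigr)_{x,r},\qquad R:=R_1+R_2 .
\]
The operators $R_1$ and $R_2$ take values in the direct sum over $x$ and $r$ of copies of $L^2(\pi)$. They lower the degree by one and by two. On $\cH_n$, each of $H_D$, $R_1$ and $R_2$ has norm at most $Cn$. We let these operators and their adjoints act degree by degree on arbitrary sequences $(u^{(n)})$, and we define the energy
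\[
\cE(u):=\sum_n\langle u^{(n)},H_Du^{(n)}\rangle+\sum_n\bigl\|R_1u^{(n+1)}+R_2u^{(n+2)}\bigr\|^2=\langle u,H_Du\rangle+\|Ru\|^2 .
\]

\begin{lemma}\label{le:generator}
There is a real antisymmetric matrix $J$, acting on the index $r$ and independent of $L$ and $\Omega$, such that $\Lambda=E^{\mathsf T}(1+J)E$ and, for $v$ in the domain of $H$,
\begin{equation}\label{eq:H}
Hv=H_Dv+R^*(1+J)Rv,\qquad\cE(v)\le\operatorname{Re}\langle v,Hv\rangle .
\end{equation}
Moreover
\begin{equation}\label{eq:analytic}
\|H^je^{-tH}\|\le C_jt^{-j}\qquad\text{for }j\ge0,\ t>0 .
\end{equation}
Statements~\eqref{eq:H} and~\eqref{eq:analytic} also hold for $H^*$, with $-J$ in place of $J$. Finally,
\begin{equation}\label{eq:curv}
2B_r(y,y')=-e_r\cdot(y*y')\qquad\text{for }y,y'\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $u,v$ be finitely supported. Poisson variables satisfy $\Ex[(\eta_x)_\alpha\phi(\eta)]=(\Omega c)^\alpha\,\Ex[\phi(\eta+\alpha\delta_x)]$. Hence the jumps contribute $\langle u,H_Dv\rangle$ to $\langle u,Hv\rangle=\langle-\mathcal Lu,v\rangle$, and the reactions in cell $x$ contribute $\Omega\,\Ex[\mathfrak k(U,V)]$, where
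\[
U_\alpha:=u(\eta+\alpha\delta_x),\qquad V_\alpha:=v(\eta+\alpha\delta_x),\qquad
\mathfrak k(U,V):=\sum_rw_r\,\overline{(U_{\alpha_r}-U_{\beta_r})}\,V_{\alpha_r}.
\]
Put $(\partial U)_r:=\sqrt{w_r/2}\,(U_{\alpha_r}-U_{\beta_r})$. Clearly $\mathfrak k(U,V)=0$ if $\partial U=0$. By (H2), it also vanishes if $\partial V=0$, and $\mathfrak k(V,V)=|\partial V|^2$ for real $V$. Therefore
\[
\mathfrak k(U,V)=\overline{\partial U}\cdot(1+J)\,\partial V
\]
with a real antisymmetric $J$. The choice $U_\alpha=\alpha\cdot y/\sqrt c$, $V_\alpha=\alpha\cdot y'/\sqrt c$ gives the formula for $\Lambda$. Since $u(\eta+\alpha\delta_x)=(1+\nu a_x/\sqrt c)^\alpha u$, identity~\eqref{eq:eB} gives $\sqrt\Omega\,(\partial U)_r=(Ru)_{x,r}$. This proves~\eqref{eq:H} on the core, with equality in the second statement. Both statements extend to the domain, by continuity in each degree and by Fatou's lemma.

By~\eqref{eq:H}, the numerical range of each finite block of $H$ lies in the sector $|\operatorname{Im}z|\le|J|\operatorname{Re}z$. So $e^{-zH}$ is a contraction for $|\arg z|<\pi/2-\arctan|J|$, and Cauchy's estimate gives~\eqref{eq:analytic}. The argument for $H^*$ is the same.

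For~\eqref{eq:curv}, let $y=\sqrt c\,q$ with $q$ a conservation law, and take
\[
\varphi=\sqrt c\,(e^{sq}-1)=sy+\tfrac12s^2\,y*y+O(s^3)
\]
in~\eqref{eq:eB}. The left-hand side vanishes. Take the coefficient of $s^2$ and polarize.
\end{proof}

Let $\lambda_0>0$ be such that $E^{\mathsf T}E\ge\lambda_0P^\perp$. From the formula for $\Lambda$ we get
\begin{equation}\label{eq:Lambda}
\Lambda P=P\Lambda=0,\qquad|e^{-t\Lambda}P^\perp|\le e^{-\lambda_0t}.
\end{equation}
The number of fast factors, $N_{\mathrm f}:=\dd\Gamma(P^\perp)$, satisfies
\begin{equation}\label{eq:Nf}
\lambda_0\langle u,N_{\mathrm f}u\rangle\le\langle u,\dd\Gamma(E^{\mathsf T}E)u\rangle=\|R_1u\|^2 .
\end{equation}

\section{A local-equilibrium result for slowly evolving states}\label{sec:local}

Let $1/L\le\e\le1$. We call $v\in L^2(\pi)$ \emph{$\e$-relaxed} if it has a wave number and
\[
\|H^jv\|\le\e^{2j}\qquad\text{for }j=0,1,\dots,17 .
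\]
By~\eqref{eq:analytic}, there is a constant $C$ such that
\begin{equation}\label{eq:relaxed}
\frac{e^{-tH/2}u}{C\|u\|}\quad\text{is $t^{-1/2}$-relaxed}
\end{equation}
whenever $u\ne0$ has a wave number and $1\le t\le L^2$. By~\eqref{eq:H}, an $\e$-relaxed state has $\cE(v)\le\e^2$.

Let $Q_\rho$ be the orthogonal projection onto the states in which every factor has a momentum $p$ with $\omega(p)\le\rho^2$. We set
\[
\mu:=\e^{15/16},\qquad\sigma:=\begin{cases}0&\text{if }d=1,\\3/32&\text{if }d=2,3,\end{cases}
\]
and we let $\Pi$ be the orthogonal projection that acts on $\cH_n$ as $P^{\otimes n}Q_\mu$. It retains the slow long waves. Constants in this section do not depend on $\e$.

\begin{theorem}[Local equilibrium]\label{th:local}
Let $v$ be $\e$-relaxed. For every $n\ge2$ and $\xx\in\T^n$,
\begin{align}
|v_n(\xx)|&\le C_n\,\e^{d/2-\sigma},\label{eq:LE1}\\
\bigl|v_n(\xx)-\mathbf 1_{n=2}\,(\Pi v)_n(\xx)\bigr|&\le C_n\,\e^{d/2+\sigma+1/32}.\label{eq:LE2}
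\end{align}
In addition,
\begin{equation}\label{eq:LE3}
\sum_x\bigl|(1-P\otimes P)\,v_2(x,0)\bigr|^2\le C\e .
\end{equation}
The same holds if $H$ is replaced by $H^*$ in the definition of an $\e$-relaxed state.
\end{theorem}

The sign of $J$ plays no role below, so it suffices to treat $H$. The proof takes four steps.

\subsection{Estimates near the diagonals}

Put $\gamma(\rho):=1/\rho$ if $d=1$, and $\gamma(\rho):=\log(4/\rho)$ if $d=2,3$.

\begin{lemma}\label{le:trace}
Let $1/L\le\rho\le2$, $n\ge2$ and $u\in\cH_n$. Then
\begin{equation}\label{eq:trace}
\|R_2u\|^2\le C\sum_x\|(a_x\otimes a_x)u\|^2\le Cn\,\gamma(\rho)\,\langle u,H_Du\rangle+Cn^2\rho^d\|u\|^2 ,
\end{equation}
with $C$ independent of $n$. The term with $H_D$ can be omitted if $u=Q_\rho u$. If $u$ has a wave number, then for all $\xx$
\begin{equation}\label{eq:point}
|(u-Q_\rho u)_n(\xx)|^2\le C_n\gamma(\rho)\langle u,H_Du\rangle,\qquad|(Q_\rho u)_n(\xx)|^2\le C_n\rho^{(n-1)d}\|u\|^2 .
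\end{equation}
\end{lemma}

\begin{proof}
For $\rho\ge1/L$ we have $\int_{\omega\le\rho^2}\dd p\le C\rho^d$, and a dyadic sum gives $\int_{\omega>\rho^2}\omega^{-1}\dd p\le C\gamma(\rho)$. Let $\phi$ be a vector-valued function on $\T$, and let $\phi^\rho$ be its part with $\omega(p)\le\rho^2$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:onevar}
\sup_x|\phi^\rho(x)|^2\le C\rho^d\sum_x|\phi(x)|^2,\qquad
\sup_x|\phi(x)-\phi^\rho(x)|^2\le C\gamma(\rho)\sum_x|\nabla\phi(x)|^2 .
\end{equation}
The middle sum in~\eqref{eq:trace} equals
\[
\frac{n(n-1)}{n!\,L^d}\sum_{x_2,\dots,x_n}|u_n(x_2,x_2,x_3,\dots,x_n)|^2 .
\]
Apply~\eqref{eq:onevar} in the first variable, with the others fixed. By symmetry,
\[
\frac n{n!\,L^d}\sum_{\xx}|\nabla_{x_1}u_n(\xx)|^2\le C\langle u,H_Du\rangle ,
\]
and~\eqref{eq:trace} follows.

For the first bound in~\eqref{eq:point}, write $u-Q_\rho u$ as a sum of $n$ terms, where in the $j$-th term $x_j$ is the first variable with $\omega>\rho^2$. Apply the second inequality of~\eqref{eq:onevar} in $x_j$. For the second bound, apply the first inequality of~\eqref{eq:onevar} in $n-1$ variables. In both cases one position remains fixed, which accounts for the factor $L^{-d}$ in~\eqref{eq:kernel}.
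\end{proof}

\subsection{The corrector}

A state in the range of $\Pi$ satisfies $R_1u=0$, but not $Ru=0$. We repair this by means of the operator
\[
T:=\frac\nu2\sum_xa_x^*\cdot P^\perp(a_x*a_x),
\]
which merges two factors in the same cell into one fast factor.

\begin{lemma}\label{le:corrector}
We have
\begin{equation}\label{eq:corr}
\Pi T\Pi=0,\qquad R(1+T)\Pi=R_2T\Pi .
\end{equation}
For $u\in\cH_n$ with $\|u\|\le1$, and with $C$ independent of $n$,
\begin{equation}\label{eq:corrbounds}
\|T\Pi u\|\le Cn^{3/2}\mu^{d/2},\qquad\|H_DT\Pi u\|\le Cn^{5/2}\mu^{2+d/2},\qquad\|R_2T\Pi u\|\le Cn^{5/2}\mu^d .
\end{equation}
Furthermore, $(1-\Pi)H_D\Pi u$ lies in the eigenspace $N_{\mathrm f}=1$ and has norm at most $Cn\mu^2$.
\end{lemma}

\begin{proof}
A state $T\Pi u$ has exactly one fast factor, so $\Pi T\Pi=0$. Since $e_r$ is fast, we have $R_1\Pi=0$ and
\[
[e_r\cdot a_x,T]=\tfrac\nu2\,e_r\cdot(a_x*a_x).
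\]
On states with only slow factors, each $a_x$ on the right can be replaced by $Pa_x$. Then~\eqref{eq:curv} gives $R_1T\Pi=-R_2\Pi$, which proves~\eqref{eq:corr}.

The map $(u_x)_x\mapsto\sum_xa_x^*\cdot u_x$ into $\cH_{n-1}$ is the adjoint of $u\mapsto(a_xu)_x$, and so has norm $\sqrt{n-1}$. Together with~\eqref{eq:trace} for $\rho=\mu$, this gives the first bound in~\eqref{eq:corrbounds}. The momentum of the new factor is the sum of two old momenta, and $\sqrt\omega$ is subadditive. Hence $T\Pi u=Q_{2\mu}T\Pi u$. On such states $H_D$ has norm at most $Cn\mu^2$, and by~\eqref{eq:trace} $R_2$ has norm at most $Cn\mu^{d/2}$. This gives the other two bounds.

Finally, $H_D$ preserves momenta and acts on one factor at a time. In $H_D\Pi u$, either this factor stays slow, which gives a state in the range of $\Pi$, or it becomes the only fast factor.
\end{proof}

\subsection{A weighted energy estimate}

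In this step $d\in\{2,3\}$. We set
\[
n_0:=\e^{-1/16}=\mu/\e,\qquad\ell:=n_0^{2/3},
\]
and we let $W$ multiply the component of degree $n$ by $e^{-n/\ell}$.

\begin{lemma}\label{le:energy}
Let $v$ be $\e$-relaxed, and let $\zeta:=W\bigl(v-(1+T)\Pi v\bigr)$. Then
\[
\cE(\zeta)^{1/2}+\mu\|\zeta\|\le Cn_0^5\,\e^2 .
\]
\end{lemma}

\begin{proof}
For $0\le j\le17$ define
\[
v^j:=\e^{-2j}H^jv,\qquad z^j:=v^j-(1+T)\Pi v^j,\qquad\zeta^j:=Wz^j,\qquad b_j:=\cE(\zeta^j)^{1/2}+\e^2 .
\]
We have $\|v^j\|\le1$. By Lemma~\ref{le:corrector},
\begin{equation}\label{eq:crude}
\Pi\zeta^j=0,\qquad\|(\zeta^j)^{(n)}\|\le C(n+1)^{3/2}e^{-n/\ell}.
\end{equation}
Thus all the series below converge absolutely, and
\begin{equation}\label{eq:crude2}
b_j+\|\zeta^j\|\le C\ell^3=Cn_0^2 .
\end{equation}
In particular it suffices to consider small $\e$.

\smallskip
\emph{Coercivity.} We claim that
\begin{equation}\label{eq:coercive}
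\|R_1\zeta^j\|^2+\|R_2\zeta^j\|^2\le Cn_0\gamma(\e)\,b_j^2,\qquad\mu\|\zeta^j\|\le Cb_j .
\end{equation}
In degrees $n\le n_0$ we use~\eqref{eq:trace} with $\rho=\e$, and note that $n_0^2\e^d\le\mu^2$ because $d\ge2$. The degrees $n>n_0$ contribute at most $C\sum_{n>n_0}n^5e^{-2n/\ell}$ to $\|R_2\zeta^j\|^2$. This is at most $C\e^4$, since $n_0/\ell=\e^{-1/48}$. Hence
\begin{equation}\label{eq:c1}
\|R_2\zeta^j\|^2\le Cn_0\gamma(\e)\,b_j^2+C\mu^2\|\zeta^j\|^2 .
\end{equation}
A state orthogonal to the range of $\Pi$ has a fast factor or a factor with $\omega>\mu^2$. That is, $1-\Pi\le N_{\mathrm f}+\mu^{-2}\dd\Gamma(-\Delta)$. Using $\Pi\zeta^j=0$, \eqref{eq:Nf} and $R_1=R-R_2$, we obtain
\begin{equation}\label{eq:c2}
\mu^2\|\zeta^j\|^2\le Cb_j^2+C\mu^2\|R_1\zeta^j\|^2\le Cb_j^2+C\mu^2\|R_2\zeta^j\|^2 .
\end{equation}
We insert~\eqref{eq:c2} into~\eqref{eq:c1} and absorb the last term. This bounds $R_2\zeta^j$, and hence $R_1\zeta^j$. Since $\mu^2n_0\gamma(\e)\le C$, a second use of~\eqref{eq:c2} completes the proof of~\eqref{eq:coercive}.

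\smallskip
\emph{The effect of the weight.} Since $R_1$ and $R_2$ lower the degree by one and two,
\[
RW\zeta^j=e^{-1/\ell}\,W\bigl(R_1+e^{-1/\ell}R_2\bigr)\zeta^j,\qquad WRz^j=e^{1/\ell}\bigl(R_1+e^{1/\ell}R_2\bigr)\zeta^j .
\]
With $H$ acting degree by degree as in~\eqref{eq:H}, it follows that
\[
\langle\zeta^j,WHz^j\rangle=\langle\zeta^j,H_D\zeta^j\rangle+\Bigl\langle R\zeta^j+(e^{-1/\ell}-1)R_2\zeta^j,\ (1+J)\bigl(R\zeta^j+(e^{1/\ell}-1)R_2\zeta^j\bigr)\Bigr\rangle .
\]
The term $\langle R\zeta^j,JR\zeta^j\rangle$ is purely imaginary. By Young's inequality and~\eqref{eq:coercive},
\begin{equation}\label{eq:lower}
\operatorname{Re}\langle\zeta^j,WHz^j\rangle\ge\tfrac12\cE(\zeta^j)-C\ell^{-2}\|R_2\zeta^j\|^2\ge\tfrac18b_j^2-\e^4
\end{equation}
for small $\e$. Here we used that $\ell^{-2}n_0\gamma(\e)=\e^{1/48}\gamma(\e)\to0$.

\smallskip
\emph{The equation for $z^j$.} Let $j\le16$. From $Hv^j=\e^2v^{j+1}$ and~\eqref{eq:corr},
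\[
Hz^j=\e^2z^{j+1}+\e^2\Pi v^{j+1}+\bigl(\e^2T\Pi v^{j+1}-H_DT\Pi v^j\bigr)-H_D\Pi v^j-R^*(1+J)R_2T\Pi v^j .
\]
We pair the five terms with $W\zeta^j$. We use~\eqref{eq:coercive}, Lemma~\ref{le:corrector}, and the bound $n^se^{-n/\ell}\le C_s\ell^s$.
\begin{enumerate}
\item The first term gives at most $\e^2\|\zeta^j\|\,\|\zeta^{j+1}\|\le Cn_0^{-2}b_jb_{j+1}$.
\item The second gives zero, because $\Pi\zeta^j=0$.
\item The third gives at most $C\|\zeta^j\|\,\ell^{5/2}\mu^{2+d/2}\le C\ell^{5/2}\mu^2b_j$.
\item In the fourth, only $(1-\Pi)H_D\Pi v^j$ contributes. By~\eqref{eq:Nf} it gives at most $C\|R_1\zeta^j\|\,\ell\mu^2$.
\item By the formula for $RW\zeta^j$ above, the fifth gives at most $C\bigl(\|R_1\zeta^j\|+\|R_2\zeta^j\|\bigr)\ell^{5/2}\mu^d$.
\end{enumerate}
Since $(n_0\gamma(\e))^{1/2}\ell^{5/2}\le Cn_0^3$ and $d\ge2$, each of the last three bounds is at most $Cn_0^3\mu^2b_j$. We combine this with~\eqref{eq:lower} and $\e^4\le\e^2b_j$, and divide by $b_j$:
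\[
b_j\le Cn_0^{-2}\,b_{j+1}+Cn_0^3\mu^2,\qquad0\le j\le16 .
\]
Iterating, and using~\eqref{eq:crude2} for $b_{17}$, we find
\[
b_0\le Cn_0^{-34}n_0^2+Cn_0^3\mu^2=C\e^2+Cn_0^5\e^2 .
\]
The bound on $\mu\|\zeta\|$ follows from~\eqref{eq:coercive}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:local}}

In every dimension, \eqref{eq:trace} with $\rho=\e$ and the bound $\cE(v)\le\e^2$ give
\[
\|R_1v^{(2)}\|^2\le2\cE(v)+2\|R_2v^{(3)}\|^2\le C\bigl(\gamma(\e)\e^2+\e^d\bigr)\le C\e .
\]
In view of~\eqref{eq:Nf}, this proves~\eqref{eq:LE3}.

Let $d=1$. Then~\eqref{eq:point} with $\rho=\e$ gives~\eqref{eq:LE1}. With $\rho=\mu$ it gives
\[
|(v-Q_\mu v)_n(\xx)|\le C_n\mu^{-1/2}\e=C_n\e^{1/2+1/32},\qquad|(Q_\mu v)_n(\xx)|\le C_n\mu\quad\text{for }n\ge3 .
\]
For $n=2$, \eqref{eq:point} and~\eqref{eq:LE3} give $|(Q_\mu v-\Pi v)_2(\xx)|\le C\mu^{1/2}\e^{1/2}\le C\mu$. Since $\mu\le\e^{1/2+1/32}$, we have~\eqref{eq:LE2}.

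Now let $d\in\{2,3\}$, and let $\zeta$ be as in Lemma~\ref{le:energy}. It has a wave number, because $\Pi$, $T$ and $W$ commute with translations. By~\eqref{eq:point} with $\rho=\mu$,
\[
|\zeta_n(\xx)|\le C_n\bigl(\gamma(\mu)^{1/2}\cE(\zeta)^{1/2}+\mu\|\zeta\|\bigr)\le C_nn_0^6\,\e^2=C_n\e^{13/8}.
\]
By~\eqref{eq:point} with $\rho=2\mu$ and~\eqref{eq:corrbounds}, we have $|(T\Pi v)_n(\xx)|\le C_n\mu^d\le C_n\e^{15/8}$. Since
\[
v_n-(\Pi v)_n=e^{n/\ell}\zeta_n+(T\Pi v)_n ,
\]
we conclude that $|v_n(\xx)-(\Pi v)_n(\xx)|\le C_n\e^{13/8}$. Finally, \eqref{eq:point} bounds $|(\Pi v)_n(\xx)|$ by $C_n\e^{15/8}$ for $n\ge3$, and by $C\mu^{d/2}\le C\e^{d/2-\sigma}$ for $n=2$. As $d/2+\sigma+1/32\le13/8$, this proves~\eqref{eq:LE1} and~\eqref{eq:LE2}.\qed

\section{From local equilibrium to long-time tails: proof of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:proof}

Let $f$ and $g$ be local observables; constants may now depend on them. We set
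\begin{equation}\label{eq:FG}
F:=L^{-d/2}\sum_xe^{\ii k\cdot x}\tau_xf,\qquad G:=L^{-d/2}\sum_xe^{\ii k\cdot x}\tau_xg,\qquad u(t):=e^{-tH}G .
\end{equation}
These states have wave number $k$, mean zero, and norm at most $C$. The correlation in~\eqref{eq:main2} is $\langle F,u(t)\rangle$. For every $v$ with wave number $k$,
\begin{equation}\label{eq:pair}
\langle F,v\rangle=\sum_{n\ge2}\sum_{\xx}f_n(\xx)\cdot v_n(\xx),
\end{equation}
and the sum is finite.

\begin{lemma}[Decay of the norm]\label{le:decay}
Let $\psi(t):=(1+t)^{-d/4+\sigma/2}$. Then $\|u(t)\|\le C\psi(t)$ for $0\le t\le L^2$. For $1\le t\le L^2$, the state $u(t)/(C\psi(t))$ is $t^{-1/2}$-relaxed.
\end{lemma}

\begin{proof}
For $t\le1$ the bound is clear. Let $t\ge1$, and let $v$ be a unit vector with wave number $k$. By~\eqref{eq:analytic} for $H^*$, the state $e^{-tH^*}v/C$ is $t^{-1/2}$-relaxed for $H^*$. So~\eqref{eq:pair} for $g$ and~\eqref{eq:LE1} give
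\[
|\langle u(t),v\rangle|=|\langle G,e^{-tH^*}v\rangle|\le Ct^{-d/4+\sigma/2}.
\]
Taking the supremum over $v$ proves the first statement. The second follows from~\eqref{eq:relaxed}, applied to $u(t/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Fix $1\le t\le L^2$, and let $\e:=t^{-1/2}$ and $\mu:=\e^{15/16}$. We must prove~\eqref{eq:main2} with an error $O(\e^{d+1/32})$. We write
\[
\hat u(p,s):=\sum_xe^{-\ii p\cdot x}\,u_2(x,0;s),\qquad\hat u_{jl}:=y_j\otimes y_l\cdot\hat u,\qquad\hat u^{\mathrm f}:=(1-P\otimes P)\hat u ,
\]
so that $u_2(x_1,x_2;s)=\int e^{\ii p\cdot x_1+\ii(k-p)\cdot x_2}\,\hat u(p,s)\,\dd p$. We also write $u_1(s)$ for the kernel of degree one at the origin. By Lemma~\ref{le:decay} and~\eqref{eq:LE3}, for $0\le s\le t$,
\begin{equation}\label{eq:small}
|u_1(s)|\le C\psi(s),\qquad\Bigl(\int|\hat u^{\mathrm f}(p,s)|^2\,\dd p\Bigr)^{1/2}\le C(1+s)^{-1/4}\psi(s).
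\end{equation}

\smallskip
\emph{Reduction to slow long waves.} Let
\[
I:=\{p:\ \omega(p)\le\mu^2,\ \omega(k-p)\le\mu^2\},\qquad
f_{jl}(p):=\sum_{\xx}e^{\ii p\cdot x_1+\ii(k-p)\cdot x_2}\,f_2(\xx)\cdot y_j\otimes y_l ,
\]
and define $g_{jl}(p)$ in the same way. Then $\int_I\dd p\le C\mu^d$, and on $I$ we have $f_{jl}(p)=\bar f_{jl}+O(\mu)$ and $g_{jl}(p)=\bar g_{jl}+O(\mu)$. We use~\eqref{eq:pair}, Lemma~\ref{le:decay} and~\eqref{eq:LE2}. Since $\psi(t)\le\e^{d/2-\sigma}$, they give
\begin{equation}\label{eq:step1}
\langle F,u(t)\rangle=\sum_{j,l}\int_If_{jl}(p)\,\hat u_{jl}(p,t)\,\dd p+O(\e^{d+1/32}).
\end{equation}

\smallskip
\emph{The equation for two conserved densities.} The polynomial $X:=(y_j\cdot Y_x)(y_l\cdot Y_0)$ is not changed by any reaction. Hence $RX=0$, and~\eqref{eq:H} gives
\[
\partial_s\langle X,u(s)\rangle=-\langle X,H_Du(s)\rangle .
\]
By~\eqref{eq:mult},
\[
X=y_j\otimes y_l\cdot\wick{Y_x\otimes Y_0}+\mathbf 1_{x=0}\bigl(\nu\,(y_j*y_l)\cdot Y_0+y_j\cdot y_l\bigr).
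\]
We take the Fourier transform in $x$. The function $\xi:=\hat u_{jl}+\nu(y_j*y_l)\cdot u_1$ then satisfies the exact equation
\[
-\partial_s\xi=\bigl(\omega(p)\,Dy_j\otimes y_l+\omega(k-p)\,y_j\otimes Dy_l\bigr)\cdot\hat u+\nu\,\omega(k)\,(y_j*y_l)\cdot Du_1 .
\]
Put $\lambda_{jl}(p):=\bar D_j\omega(p)+\bar D_l\omega(k-p)$. We have $Dy_j=\bar D_jy_j+P^\perp Dy_j$, and $\omega(k)\le4\mu^2$ if $I$ is nonempty. Therefore, for $p\in I$,
\[
|\partial_s\xi+\lambda_{jl}(p)\,\xi|\le C\mu^2\bigl(|\hat u^{\mathrm f}(p,s)|+|u_1(s)|\bigr).
\]
At $s=0$ we have $u_1=0$ and $\hat u_{jl}=2\overline{g_{jl}(p)}$. Duhamel's formula and~\eqref{eq:small} yield
\begin{multline}\label{eq:step2}
\int_I\bigl|\hat u_{jl}(p,t)-2\overline{g_{jl}(p)}\,e^{-t\lambda_{jl}(p)}\bigr|\,\dd p\\
\le C\mu^d\psi(t)+C\mu^{2+d/2}\int_0^t(1+s)^{-1/4}\psi(s)\,\dd s+C\mu^{2+d}\int_0^t\psi(s)\,\dd s .
\end{multline}
Since $\psi(s)\le(1+s)^{-d/4+3/64}$ and $d\le3$, the three terms are bounded by constant multiples of
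\[
\e^{d+(14d-3)/32},\qquad\e^{d+(9-d)/32},\qquad\e^{d+(14d-7)/32}.
\]
Each of these is at most $\e^{d+3/16}$.

\smallskip
\emph{Conclusion.} We insert~\eqref{eq:step2} into~\eqref{eq:step1}. Replacing $f_{jl}(p)\overline{g_{jl}(p)}$ by $\bar f_{jl}\bar g_{jl}$ costs $C\mu^{d+1}\le C\e^{d+3/4}$. Outside $I$ we have $t\lambda_{jl}(p)\ge\e^{-1/8}\min_j\bar D_j$, so extending the integral to all $p$ costs less than any power of $\e$. What remains is $2\sum_{j,l}\bar f_{jl}\bar g_{jl}\Phi_{jl}(k,t)$.
\end{proof}

To return to the concentrations, we express their correlation matrix through the correlations of quadratic observables.

\begin{lemma}\label{le:memory}
There are matrices $M(k,t)=P^\perp M(k,t)P^\perp$ such that
\begin{equation}\label{eq:memory}
S(k,t)=e^{-th(k)}+\frac1\Omega\iint_{s,s'\ge0,\ s+s'\le t}e^{-s'h(k)}\,M(k,t-s-s')\,e^{-sh(k)}\,\dd s\,\dd s' ,
\end{equation}
and, for $0\le t\le L^2$,
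\begin{equation}\label{eq:M}
\Bigl|M(k,t)-\frac12\sum_{j,l}\Phi_{jl}(k,t)\,\Lambda\theta_{jl}\theta_{jl}^{\mathsf T}\Lambda\Bigr|\le C(1+t)^{-d/2-1/64}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h(k)$. Define linear maps from $\C^m$ to $\cH_1$ and $\cH_2$ by
\[
\cY y:=L^{-d/2}\sum_xe^{\ii k\cdot x}\,y\cdot Y_x,\qquad
\cZ_\pm y:=L^{-d/2}\sum_xe^{\ii k\cdot x}\sum_r\bigl((1\pm J)Ey\bigr)_r\,B_r(a_x^*,a_x^*)1 .
\]
Then $\cY$ is an isometry, $\cY^*\cZ_\pm=0$, $\cZ_\pm P=0$, and $S(k,t)=\cY^*e^{-tH}\cY$. By Lemma~\ref{le:generator},
\[
H\cY=\cY h+\nu\cZ_+,\qquad H^*\cY=\cY h^*+\nu\cZ_- .
\]
Consequently
\begin{align*}
e^{-tH}\cY&=\cY e^{-th}-\nu\int_0^te^{-(t-s)H}\cZ_+e^{-sh}\,\dd s,\\
\cY^*e^{-tH}&=e^{-th}\cY^*-\nu\int_0^te^{-s'h}\cZ_-^*e^{-(t-s')H}\,\dd s' .
\end{align*}
Combining the two identities gives~\eqref{eq:memory} with $M(k,t):=\cZ_-^*e^{-tH}\cZ_+$.

For real $y$ and $y'$, the states $\cZ_-y'$ and $\cZ_+y$ have the form $F$ and $G$ of~\eqref{eq:FG}, with coefficients that do not depend on $\Omega$. By~\eqref{eq:curv} and~\eqref{eq:Lambda},
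\[
\bar g_{jl}=-\tfrac12\,E(y_j*y_l)\cdot(1+J)Ey=-\tfrac12\,\theta_{jl}\cdot\Lambda y,\qquad\bar f_{jl}=-\tfrac12\,y'\cdot\Lambda\theta_{jl}.
\]
So~\eqref{eq:M} is Theorem~\ref{th:2} for $t\ge1$. For $t\le1$ both of its terms are bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RD}]
Write $\omega=\omega(k)$ and $h=h(k)$. The symmetric part of $\Lambda$ is nonnegative, so $|e^{-sh}|\le e^{-s\omega\min_iD_i}$. By Duhamel's formula,
\[
e^{-sh}P^\perp=e^{-s\Lambda}P^\perp-\omega\int_0^se^{-(s-s')h}De^{-s'\Lambda}P^\perp\,\dd s' ,
\]
and there is a similar identity for $P^\perp e^{-sh}$. Choose $\lambda_1>0$ with $\lambda_1\le\min_iD_i$ and $8d\lambda_1\le\lambda_0$. Since $\omega\le4d$, \eqref{eq:Lambda} gives
\[
|e^{-sh}P^\perp|+|P^\perp e^{-sh}|\le C\vartheta(s),\qquad\vartheta(s):=e^{-\lambda_0s}+\omega e^{-\lambda_1\omega s}.
\]
Uniformly in $k$, the function $\vartheta$ has a bounded integral over $(0,\infty)$ and satisfies $\vartheta(s)\le C/(1+s)$. The same then holds for its convolution with itself. By~\eqref{eq:M} we have $|M(k,s)|\le C(1+s)^{-d/2}$. We split the integral in~\eqref{eq:memory} according to whether $t-s-s'$ is smaller or larger than $t/2$, and find
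\[
\Omega\,\bigl|S(k,t)-e^{-th(k)}\bigr|\le\frac Ct\int_0^{t/2}(1+s)^{-d/2}\,\dd s+Ct^{-d/2}.
\]
This is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Take $k=0$ in Lemma~\ref{le:memory}. Then $h(0)=\Lambda$ and $\Phi_{jl}(0,t)=\cG_{(\bar D_j+\bar D_l)t}(0)$. Since $M=P^\perp MP^\perp$, the integrand in~\eqref{eq:memory} is bounded by $Ce^{-\lambda_0(s+s')}$. The region $s+s'>t/2$ therefore contributes $O(e^{-\lambda_0t/4})$.

For all $t>0$ we have
\[
|\partial_t\cG_t(0)|=\int\omega(p)\,e^{-t\omega(p)}\,\dd p\le Ct^{-d/2-1}.
\]
In the region $s+s'\le t/2$, \eqref{eq:M} thus gives
\[
M(0,t-s-s')=\frac12\sum_{j,l}\Phi_{jl}(0,t)\,\Lambda\theta_{jl}\theta_{jl}^{\mathsf T}\Lambda+O\bigl((1+s+s')\,t^{-d/2-1/64}\bigr),
\]
where the error term has the form $P^\perp(\cdot)P^\perp$. It contributes $O(t^{-d/2-1/64})$ to the integral. In the main term we extend the integration to all $s,s'\ge0$, again with an exponentially small error. Since $\int_0^\infty\Lambda e^{-s\Lambda}\,\dd s=P^\perp$ and $P^\perp\theta_{jl}=\theta_{jl}$, the result is $\frac12\sum_{j,l}\Phi_{jl}(0,t)\,\theta_{jl}\theta_{jl}^{\mathsf T}$. This proves~\eqref{eq:main1}.
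\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ACK}
D.~F. Anderson, G.~Craciun, and T.~G. Kurtz.
Product-form stationary distributions for deficiency zero chemical reaction networks.
\emph{Bull. Math. Biol.}, 72:1947--1970, 2010.

\bibitem{AT}
L.~Arnold and M.~Theodosopulu.
Deterministic limit of the stochastic model of chemical reactions with diffusion.
\emph{Adv. Appl. Probab.}, 12:367--379, 1980.

\bibitem{AMPSV}
S.~Arnrich, A.~Mielke, M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction.
\emph{Calc. Var. Partial Differential Equations}, 44:419--454, 2012.

\bibitem{ACR}
M.~Ayala, G.~Carinci, and F.~Redig.
Quantitative Boltzmann--Gibbs principles via orthogonal polynomial duality.
\emph{J. Stat. Phys.}, 171:980--999, 2018.

\bibitem{BL}
M.~Bramson and J.~L. Lebowitz.
Asymptotic behavior of densities for two-particle annihilating random walks.
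\emph{J. Stat. Phys.}, 62:297--372, 1991.

\bibitem{DFL}
A.~De~Masi, P.~A. Ferrari, and J.~L. Lebowitz.
Reaction-diffusion equations for interacting particle systems.
\emph{J. Stat. Phys.}, 44:589--644, 1986.

\bibitem{Doi}
M.~Doi.
Second quantization representation for classical many-particle system.
\emph{J. Phys. A}, 9:1465--1477, 1976.

\bibitem{ET}
L.~C. Evans and P.~R. Tabrizian.
Asymptotics for scaled Kramers--Smoluchowski equations.
\emph{SIAM J. Math. Anal.}, 48:2944--2961, 2016.

\bibitem{FM}
T.~Frenzel and A.~Mielke.
From diffusion to transmission via EDP-convergence: a paradigmatic multiscale limit.
arXiv:2607.11478, 2026.

\bibitem{GJ}
P.~Gon\c calves and M.~Jara.
Nonlinear fluctuations of weakly asymmetric interacting particle systems.
\emph{Arch. Ration. Mech. Anal.}, 212:597--644, 2014.

\bibitem{GA}
I.~V. Gopich and N.~Agmon.
Rigorous derivation of the long-time asymptotics for reversible binding.
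\emph{Phys. Rev. Lett.}, 84:2730--2733, 2000.

\bibitem{GOS}
I.~V. Gopich, A.~A. Ovchinnikov, and A.~Szabo.
Long-time tails in the kinetics of reversible bimolecular reactions.
\emph{Phys. Rev. Lett.}, 86:922--925, 2001.

\bibitem{GP}
M.~Gubinelli and N.~Perkowski.
The infinitesimal generator of the stochastic Burgers equation.
\emph{Probab. Theory Related Fields}, 178:1067--1124, 2020.

\bibitem{HJ}
F.~Horn and R.~Jackson.
General mass action kinetics.
\emph{Arch. Ration. Mech. Anal.}, 47:81--116, 1972.

\bibitem{ILS}
S.~A. Isaacson, Q.~Liu, and K.~Spiliopoulos.
Mean field limits for stochastic, underdamped reactive Langevin dynamics models.
arXiv:2606.03079, 2026.

\bibitem{JLQY}
E.~Janvresse, C.~Landim, J.~Quastel, and H.-T. Yau.
Relaxation to equilibrium of conservative dynamics. I: Zero-range processes.
\emph{Ann. Probab.}, 27:325--360, 1999.

\bibitem{Kramers}
H.~A. Kramers.
Brownian motion in a field of force and the diffusion model of chemical reactions.
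\emph{Physica}, 7:284--304, 1940.

\bibitem{LY}
C.~Landim and H.-T. Yau.
Fluctuation-dissipation equation of asymmetric simple exclusion processes.
\emph{Probab. Theory Related Fields}, 108:321--356, 1997.

\bibitem{LLN}
T.~S. Lim, Y.~Lu, and J.~H. Nolen.
Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model.
\emph{SIAM J. Math. Anal.}, 52:2098--2133, 2020.

\bibitem{PSV}
M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
From diffusion to reaction via $\Gamma$-convergence.
\emph{SIAM J. Math. Anal.}, 42:1805--1825, 2010.

\bibitem{PR}
Y.~Pomeau and P.~R\'esibois.
Time dependent correlation functions and mode-mode coupling theories.
\emph{Phys. Rep.}, 19:63--139, 1975.

\bibitem{RC}
P.-A. Rey and J.~Cardy.
Asymptotic form of the approach to equilibrium in reversible recombination reactions.
\emph{J. Phys. A}, 32:1585--1603, 1999.

\bibitem{ZO}
Ya.~B. Zeldovich and A.~A. Ovchinnikov.
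Asymptotic form of the approach to equilibrium and concentration fluctuations.
\emph{JETP Lett.}, 26:440--442, 1977.

\end{thebibliography}

\end{document}
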